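# Slow coloring of sparse graphs: sharp asymptotics for degenerate graphs and 3n for planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathring s(G)$ be the value of the slow-coloring game on an $n$-vertex graph $G$. For $k$-degenerate graphs we prove $\mathring s(G)\le (k/2+O(\sqrt{k\log k}))n$. The leading constant $1/2$ is best possible; the previous constant was $3/4$. We also lower the bound for planar graphs from $3.4n$ to $3n$, and the bound for outerplanar graphs from $7n/3$ to $2.328n$.

## 1. Introduction

The *slow-coloring game* of Mahoney, Puleo and West [2] is played on a graph $G$. In each round Lister marks a nonempty set $M$ of uncolored vertices and scores $|M|$. Painter then colors an independent subset of $M$. The game ends when every vertex is colored. Lister maximizes the total score and Painter minimizes it.

The value $\mathring s(G)$ is called the *sum-color cost*. It is $0$ for the graph with no vertices, and otherwise

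$$
\mathring s(G)=\max_{\varnothing\ne M\subseteq V(G)}\Big(|M|+\min_{\substack{\varnothing\neq X\subseteq M\\ X\text{ independent}}}\mathring s(G-X)\Big). \tag{1}
$$

Throughout, $G$ has $n$ vertices and $m$ edges. A graph is *$k$-degenerate* if its vertices can be ordered so that each has at most $k$ earlier neighbors. It is *acyclically $k$-colorable* if it has a proper $k$-coloring in which any two classes induce a forest.

### Previous results

Every $r$-colorable graph has $\mathring s(G)\le rn$, and every forest has $\mathring s(G)\le 3n/2$ [2]. Puleo and West [3] determined the value on all trees. Gutowski, Krawczyk, Maziarz, West, Zając and Zhu [1] proved the following upper bounds.

- For $k$-degenerate graphs: $\frac{3k+4}{4}n$ if $k$ is even, and $\frac{3k+3}{4}n$ if $k$ is odd.
- For $4$-colorable graphs: $\frac{8n+3m}{5}$. This gives $3.4n$ for planar graphs.
- For plane graphs with a Hamiltonian dual: $3n$.
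- For outerplanar graphs: $\frac73n$.
- For acyclically $k$-colorable graphs: $\frac{3k}4n$ if $k$ is even, and $\frac1k\big(\sqrt{3/4}\,(k-1)+1\big)^2n$ if $k$ is odd.

To our knowledge these are still the best bounds for these classes. Later work treats powers of paths [4] and lower bounds for highly connected graphs [5].

Disjoint copies of $K_{k+1}$ have cost exactly $(k/2+1)n$. Puleo found bipartite planar graphs of cost $7n/4-1$ (see [1]).

### New results

**Theorem 1.** For every $k\ge1$ and every $k$-degenerate graph $G$,

$$
\mathring s(G)\le\Big(\frac k2+\frac32\sqrt{k\ln k}+10\Big)n .
$$

Hence the supremum of $\mathring s(G)/n$ over $k$-degenerate graphs is $(\frac12+o(1))k$. The same holds over graphs of treewidth at most $k$, since they are $k$-degenerate and include $K_{k+1}$.

**Theorem 2.** For every $r$-colorable graph $G$ and every integer $t\ge1$,

$$
\mathring s(G)\le rn-\frac{t(r-1)n-m}{2^t-1}.
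$$

In particular, taking $t=2$ gives $\mathring s(G)\le\frac{(r+2)n+m}{3}$.

For $r=4$, the cases $t=1,2$ give $\min\{n+m,\ 2n+m/3\}$. This is strictly smaller than $\frac{8n+3m}5=\frac25(n+m)+\frac35(2n+m/3)$ unless $m=3n/2$.

**Corollary 3.**

1. If $G$ is planar and $n\ge3$, then $\mathring s(G)\le 3n-2$.
2. If $G$ is $k$-degenerate, then $\mathring s(G)\le(2k/3+1)n$.
3. If $G$ is acyclically $k$-colorable, then $\mathring s(G)\le(2k+1)n/3$.
4. If $G$ is bipartite and planar and $n\ge3$, then $\mathring s(G)\le(13n-4)/7$.

Part 2 improves on [1] for $k=2$ and all $k\ge4$. Part 3 does so for $k=3$ and all $k\geq5$.

**Theorem 4.** Every outerplanar graph satisfies $\mathring s(G)\le 2.328\,n$.

The table compares the bounds on $\sup \mathring s(G)/n$.

| Class | Known lower bound | Previous upper bound | New upper bound |
|---|---|---|---|
| $k$-degenerate | $k/2+1$ | $3k/4+O(1)$ | $k/2+O(\sqrt{k\log k})$ |
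| planar | $5/2$ | $3.4$ | $3$ |
| acyclically $k$-colorable | $(k+1)/2$ | $3k/4+O(1)$ | $(2k+1)/3$ |
| bipartite planar | $7/4$ | $2$ | $13/7$ |
| outerplanar | $2$ | $7/3$ | $2.328$ |

The first row is asymptotically sharp. We do not determine the optimal constants in the other rows. The outerplanar gain is small, but it shows that $7/3$ is not the right constant.

**Sources of the methods.** The proof of Theorem 1 accepts an unblocked vertex with probability inversely proportional to its chance of being unblocked. This device comes from online contention resolution; see Ezra, Feldman, Gravin and Tang [6]. Updating weights so that they form martingales is familiar from semi-random coloring [7]. Theorems 2 and 4 use the potential method of [1], with new potentials and a random greedy response.

## 2. Degenerate graphs: proof of Theorem 1

Fix an ordering of $V(G)$ in which the set $B(v)$ of earlier neighbors of each vertex $v$ has size at most $k$. We give a randomized Painter strategy such that, against every adaptive Lister strategy and for every vertex $v$,

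$$
\mathbb E[\text{number of times } v \text{ is marked}]\le \frac k2+\frac32\sqrt{k\ln k}+10. \tag{2}
$$

The strategy may color no vertex in some rounds. It nevertheless proves the theorem, as follows. Let Lister always mark a set $M$ attaining the maximum in (1) for the current uncolored graph $H$. Every response $X$, including $X=\varnothing$, satisfies $|M|+\mathring s(H-X)\ge \mathring s(H)$. So every completed play has score at least $\mathring s(G)$. By (2) the expected score is finite, so the play ends almost surely. Summing (2) over $v$ gives Theorem 1.

If $k\le8$, Painter chooses a maximal independent subset of $M$ greedily along the ordering. Whenever $v$ is marked, $v$ or a vertex of $B(v)$ is colored. Thus $v$ is marked at most $k+1\le9$ times, and (2) holds.

From now on let $k\ge9$ and put $h=\sqrt{k\ln k}$. Then $4\le h\le k/2$. We use two inequalities, both obtained by comparing derivatives:

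$$
\frac{2z}{2+z}\le\ln(1+z)\quad(z\ge0),\qquad\quad \ln(1+z)\le z-\frac{z^2}4\quad(0\le z\le1). \tag{3}
$$

### The strategy

Each vertex $v$ has a weight $z_v$, initially $2h/k$. Uncolored vertices have positive weight and colored vertices have weight $0$. At the start of each round put

$$
p_v=\frac{z_v}{h(2+z_v)}<\frac1h .
$$

When Lister marks $M$, Painter processes the vertices of $M$ in the fixed order. Call $v\in M$ *free* if no vertex of $B(v)$ has been colored in the current round.

Let $a_v$ be the probability that $v$ will be free, conditional on the history up to and including the choice of $M$. Thus $a_v$ is computed before any coin of this round is tossed. It is well defined by recursion along the ordering, because it depends only on how earlier vertices are treated. Painter treats $v$ as follows.

- If $a_v<1/h$, this mark of $v$ is *bad*, and Painter does nothing at $v$.
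- If $a_v\ge1/h$, the mark is *good*. Put $q_v=p_v/a_v<1$. If $v$ is not free, Painter does nothing at $v$. If $v$ is free, he tosses a fresh coin. With probability $q_v$ he colors $v$ and sets $z_v=0$. Otherwise he replaces $z_v$ by $z_v/(1-q_v)$.

Only free vertices are colored, so the set colored in a round is independent. Given the history and $M$, a vertex $v$ with a good mark is colored in this round with probability exactly $p_v$. No other vertex is colored in this round.

### Counting good marks

Fix $v$. Let $F=h/z_v+3h/2$ while $v$ is uncolored, and let $F=0$ afterwards. Initially $F=k/2+3h/2$. The value of $F$ changes only in rounds in which $v$ has a good mark.

Consider such a round, and drop the subscript $v$. The conditional expected decrease of $F$ is

$$
a\left[\frac hz+\frac{3h}2-(1-q)\Big(\frac{(1-q)h}z+\frac{3h}2\Big)\right]
=p\left[\frac{2h}z-\frac{qh}z+\frac{3h}2\right].
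$$

Since $q\le hp\le z/2$, this is at least $p\,(2h/z+h)=1$. Sum over the first $T$ rounds, use $F\geq0$, and let $T\to\infty$. This gives

$$
\mathbb E[\text{number of good marks of }v]\le \frac k2+\frac{3h}2. \tag{4}
$$

### Counting bad marks

Put

$$
Z=\prod_{u\in B(v)}(1+z_u).
$$

Each coin toss changes only one weight. It preserves the expectation of that weight, conditional on everything before the toss. Since $Z$ is affine in each single weight, the toss also preserves the conditional expectation of $Z$. A round has at most $n$ tosses. Hence the values of $Z$ at the starts of rounds, held constant after the game ends, form a nonnegative martingale. By (3), its initial value is at most

$$
(1+2h/k)^k\le \exp(2h-h^2/k)=e^{2h}/k .
$$

Suppose that $v$ receives a bad mark in some round. By the union bound and (3), the weights at the start of that round satisfy

$$
1-\frac1h<1-a_v\le\sum_{u\in B(v)}p_u\le\frac{\ln Z}{2h}.
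$$

Thus $Z>e^{2h-2}$ at that time.

Let $N$ be the total number of bad marks of $v$. By Ville's maximal inequality, a nonnegative martingale starting at $Z_0$ ever reaches a level $\lambda>0$ with probability at most $Z_0/\lambda$. Therefore

$$
\mathbb P(N\ge1)\le e^2/k .
$$

Let $N'$ count the bad marks at which $v$ turns out not to be free. In each such round a new vertex of $B(v)$ is colored, so $N'\le k$. Also $N'=0$ when $N=0$. Hence $\mathbb EN'\le k\,\mathbb P(N\ge1)\le e^2$.

At each bad mark, $v$ fails to be free with conditional probability more than $1-1/h\ge3/4$. Summing over rounds gives $\mathbb EN'\ge\frac34\mathbb EN$. Consequently

$$
\mathbb EN\le \tfrac43e^2<10 .
$$

Together with (4), this proves (2) and Theorem 1. ∎

## 3. Colorable graphs: proof of Theorem 2

We use the potential method of [1] in the following form.

**Lemma 5.** Let $\Phi$ be a real function on the induced subgraphs of $G$ that vanishes on the graph with no vertices. Suppose that for every induced subgraph $H$ and every nonempty $M\subseteq V(H)$ there is a random independent set $X\subseteq M$ with

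$$
\mathbb E[\Phi(H)-\Phi(H-X)]\ge|M| .
$$

Then $\mathring s(G)\le\Phi(G)$.

*Proof.* Some outcome $X$ satisfies $|M|+\Phi(H-X)\le\Phi(H)$, and such an $X$ is nonempty. Apply (1) and induction on $|V(H)|$. ∎

Given a proper $r$-coloring of $H[M]$, define the *random greedy set* $X$ as follows. Order the $r$ colors uniformly at random. Go through the color classes of $M$ in this order, and add to $X$ every vertex that has no neighbor already in $X$. The result is a maximal independent subset of $M$.

### The potential

Put $\gamma=1/(2^t-1)$ and define

$$
\psi(d)=\begin{cases}(1+\gamma)(1-2^{-d})-\gamma d,&0\le d\le t,\\ 1-t\gamma,&d\ge t.\end{cases}
$$

The two formulas agree at $d=t$, and $\psi(0)=0$. For $d\ge1$ let $\delta(d)=\psi(d)-\psi(d-1)$. For $d\le t$ we have

$$
\delta(d)=(1+\gamma)2^{-d}-\gamma=(2^{t-d}-1)\gamma,
$$

and for $d>t$ we have $\delta(d)=0$. It follows that, for all $d\ge1$,

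$$
0\le\delta(d)\le\tfrac12,\qquad \gamma d+\psi(d)+\delta(d)\ge1. \tag{5}
$$

In particular, $\psi$ is nondecreasing and $0\le\psi\le1-t\gamma$.

Fix a proper coloring $c:V(G)\to\{1,\dots,r\}$. For an induced subgraph $H$, let $d_j^H(v)$ be the number of neighbors of $v$ in $H$ with color $j$. Define

$$
\Phi(H)=|V(H)|+\gamma|E(H)|+\sum_{v\in V(H)}\ \sum_{j\ne c(v)}\psi\big(d^H_j(v)\big).
$$

Then $\Phi(G)\le n+\gamma m+(r-1)(1-t\gamma)n$, which equals the bound in Theorem 2. It remains to verify the hypothesis of Lemma 5.

### One round

Fix $H$ and $M$, and let $X$ be the random greedy set for the coloring $c$. Since $X$ is independent, $\Phi(H)-\Phi(H-X)=\sum_{v\in V(H)}C(v)$, where

$$
C(v)=\begin{cases}
1+\sum_{j\ne c(v)}\big(\gamma d_j^H(v)+\psi(d_j^H(v))\big),&v\in X,\\[3pt]
\sum_{j\ne c(v)}\big(\psi(d_j^H(v))-\psi(d_j^{H-X}(v))\big),&v\notin X.
\end{cases}
$$

Every summand is nonnegative. So it suffices to show that $\mathbb E\,C(v)\ge1$ for each $v\in M$.

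Let $J$ be the set of colors on the neighbors of $v$ in $M$, and let $\ell=|J|$. If $\ell=0$, then always $v\in X$ and $C(v)\ge1$. Assume $\ell\ge1$, and put

$$
\delta_j=\delta\big(d_j^H(v)\big)\quad(j\in J),\qquad W=\ell+1-\sum_{j\in J}\delta_j .
$$

Let $E_j$ be the event that $X$ contains a neighbor of $v$ of color $j$. If $v\in X$, then no $E_j$ occurs, and $C(v)\ge W$ by (5). If $v\notin X$, then each $E_j$ that occurs contributes at least $\delta_j$ to $C(v)$. Thus

$$
\mathbb E\,C(v)\ge W\,\mathbb P(v\in X)+\sum_{j\in J}\delta_j\,\mathbb P(E_j). \tag{6}
$$

For $j\in J\cup\{c(v)\}$, let $A_j$ be the event that $j$ comes first among the colors of $J\cup\{c(v)\}$. These events are disjoint, and each has probability $1/(\ell+1)$. For $j\in J$ put $\beta_j=\mathbb P(A_j\setminus E_j)$. Then

$$
\mathbb P(E_j)\ge\frac1{\ell+1}-\beta_j. \tag{7}
$$

The event $A_j\setminus E_j$ is determined by the initial segment of the color order that ends with $j$. Condition on any segment for which this event occurs. No neighbor of $v$ has yet been chosen, and the other $\ell$ colors of $J\cup\{c(v)\}$ are still to come, in uniformly random order. With probability $1/\ell$ the first of them is $c(v)$, and then $v\in X$. Also $v\in X$ whenever $A_{c(v)}$ occurs. Therefore

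$$
\mathbb P(v\in X)\ge\frac1{\ell+1}+\frac1\ell\sum_{j\in J}\beta_j. \tag{8}
$$

Substituting (7) and (8) into (6) gives

$$
\mathbb E\,C(v)\ge 1+\sum_{j\in J}\beta_j\Big(\frac W\ell-\delta_j\Big)\ge1,
$$

because $W\ge \ell/2+1$ and $\delta_j\le1/2$. This proves Theorem 2. ∎

### Proof of Corollary 3

1. Planar graphs are $4$-colorable [8] and have $m\le3n-6$. Take $r=4$ and $t=2$.
2. A $k$-degenerate graph is $(k+1)$-colorable and has $m\le kn$. Take $r=k+1$ and $t=2$.
3. If the color classes have sizes $n_1,\dots,n_k$, then $m\le\sum_{i<j}(n_i+n_j)=(k-1)n$. Take $r=k$ and $t=2$.
4. Here $m\le2n-4$. Take $r=2$ and $t=3$. ∎

## 4. Outerplanar graphs: proof of Theorem 4

The theorem is clear for $n\le2$. By (1), adding edges cannot decrease $\mathring s$, so we may assume that $G$ is maximal outerplanar with $n\ge3$. Then $G$ is chordal and $3$-colorable, it has $2n-3$ edges, and every neighborhood induces a path with at least two vertices.

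For a vertex $v$ of an induced subgraph $H$, let $L_v$ be the graph induced by the neighbors of $v$ in $H$. It is a *linear forest*, that is, a disjoint union of paths. We write $P_d$ for the path with $d$ vertices.

### The potential

Let $L$ be a linear forest with $i$ isolated vertices, $j$ non-isolated vertices and $e$ edges. Put

$$
f(L)=\alpha(L)+100i+124j+18e,\qquad
\alpha(L)=\begin{cases}
1000,& e=0,\ i=0,\\
1400,& e=0,\ i=1,\\
1500,& e=0,\ i\ge2,\\
1734,& e=1,\\
1778,& e\ge2.
\end{cases}
$$

Let $\Phi(H)=\frac1{1000}\sum_{v\in V(H)}f(L_v)$. We have $f(P_d)=1760+142d$ for $d\ge3$, and $f(P_2)=2000<1760+142\cdot2$. Hence

$$
1000\,\Phi(G)\le1760n+142(4n-6)<2328n .
$$

It remains to verify the hypothesis of Lemma 5.

For $u\in V(L)$, let $g_L(u)$ be $100$, $142$ or $160$ according as $u$ has degree $0$, $1$ or $2$ in $L$. Let

$$
b_L(u)=\alpha(L)-\alpha(L-u)+24\cdot\#\{\text{neighbors of $u$ that have degree $1$ in $L$}\}.
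$$

Then $b_L(u)\ge0$, and the definition of $f$ gives

$$
f(L)-f(L-u)=g_L(u)+b_L(u). \tag{9}
$$

Finally put

$$
W(L)=f(L)+\sum_{u\in V(L)}g_L(u)=\alpha(L)+200i+248j+54e .
$$

**Lemma 6.** Every linear forest $L$ satisfies:

- (a) $W(L)\ge1000$;
- (b) $W(L)+b_L(u)\ge2000$ for every vertex $u$ of $L$;
- (c) $W(L)+b_L(u)+b_L(u')\ge3000$ for every edge $uu'$ of $L$.

*Proof.* Part (a) is clear. In (b), the left side is $1600+400$ if $L$ is a single vertex, and $1900+100$ if $L$ consists of two isolated vertices. In all other cases $W(L)\ge2100$.

Part (c) follows from the table, which covers every linear forest with an edge.

| Non-isolated part of $L$ | $W(L)$ is at least | $b_L(u)+b_L(u')$ is at least |
|---|---|---|
| $P_2$, with $i=0$ | $2284$ | $358+358$ |
| $P_2$, with $i\ge1$ | $2484$ | $258+258$ |
| $P_3$ | $2630$ | $44+326$ |
| two copies of $P_2$ | $2878$ | $68+68$ |
| $P_4$ | $2932$ | $68$, from an inner vertex |
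| at least five vertices | $3018$ | $0$ |

In each row the entries sum to at least $3000$. ∎

### One round

Fix $H$ and $M$. We first choose a proper $3$-coloring of $H[M]$ with the following property: if a vertex lies in no triangle of $H[M]$, then all its neighbors in $M$ have the same color. This is essentially a "good coloring" in the sense of [1].

To construct it, note that $H[M]$ is chordal, so a vertex $v$ in no triangle of $H[M]$ lies on no cycle of $H[M]$. Its neighbors in $M$ therefore lie in distinct components of $H[M]-v$. Start from any proper $3$-coloring and treat these vertices $v$ one at a time. In suitable components of $H[M]-v$, swap the two colors not used on $v$, so that all neighbors of $v$ get the same color. A swap in a component $K$ acts as a permutation of the colors on $K\cup\{v\}$. So it keeps the coloring proper and preserves the property at every vertex treated earlier.

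Let $X$ be the random greedy set for this coloring. Consider $v\in V(H)\setminus X$, and let $Y=X\cap N_H(v)$. The set $Y$ is independent in $L_v$, so deleting one of its vertices does not change the degrees of the others. Apply (9) repeatedly, starting with a vertex of $Y$ that maximizes $b_{L_v}$. This gives

$$
f(L_v)-f(L_v-Y)\ge\sum_{u\in Y}g_{L_v}(u)+\max_{u\in Y}b_{L_v}(u),
$$

where an empty maximum is $0$.

The degree of $u$ in $L_v$ is the number of triangles of $H$ containing the edge $uv$. Hence $g_{L_v}(u)=g_{L_u}(v)$. Crediting this term to $u\in X$, we obtain

$$
1000\big(\Phi(H)-\Phi(H-X)\big)\ge\sum_{v\in V(H)}C(v),
\qquad
C(v)=\begin{cases}W(L_v),&v\in X,\\ \max_{u\in X\cap N_H(v)}b_{L_v}(u),&v\notin X.\end{cases}
$$

Since $C(v)\ge0$ for every $v$, it suffices to show that $\mathbb E\,C(v)\ge1000$ for each $v\in M$. Write $W=W(L_v)$.

*Case 1: $v$ has no neighbor in $M$.* Then always $v\in X$, and Lemma 6(a) applies.

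*Case 2: $v$ lies in a triangle $vuu'$ of $H[M]$.* Each of these three vertices has the first color with probability $1/3$, and it then belongs to $X$. By Lemma 6(c),

$$
\mathbb E\,C(v)\ge\tfrac13\big(W+b_{L_v}(u)+b_{L_v}(u')\big)\ge1000 .
$$

*Case 3: $v$ has a neighbor in $M$ but lies in no triangle of $H[M]$.* All neighbors of $v$ in $M$ have one color, so $p=\mathbb P(v\in X)\ge1/2$. If $v\notin X$, then $X$ contains a neighbor of $v$, and $C(v)\ge2000-W$ by Lemma 6(b). Using Lemma 6(a),

$$
\mathbb E\,C(v)\ge pW+(1-p)(2000-W)=1000+(2p-1)(W-1000)\ge1000 .
$$

Lemma 5 now gives $\mathring s(G)\le\Phi(G)<2.328\,n$. ∎
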